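\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The limit of the monomer-monomer correlation\\ via the scalar Szeg\H{o} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Basor and Ehrhardt for the limit of the monomer-monomer correlation function of dimers on the triangular lattice. The proof covers every diagonal weight $t$ with $\Re t>0$. For small $t$, an identity between complementary minors reduces the block Toeplitz determinant to scalar Toeplitz determinants, Vandermonde determinants and a resultant. A trace norm estimate extends the result to the half-plane. No limit theorem for matrix symbols is needed.
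\end{abstract}

\section{Introduction}

The subject of this paper is the limit of a determinant from the dimer model on the triangular lattice, with weight $1$ on the horizontal and vertical edges and weight $t$ on the diagonal ones. Fendley, Moessner and Sondhi \cite{FMS} wrote the correlation of two monomers in adjacent rows as
\[
P^{(mm)}(n)=\frac12\sqrt{\det M_n},\qquad
M_n=\begin{pmatrix}\cR&\cQ\\ \cQ&\cR\end{pmatrix},
\]
and their numerical work at $t=1$ indicated the limit $0.1494\dots$.

To describe the $n\times n$ blocks, let $\Delta=\cos^2x+\cos^2y+t^2\cos^2(x+y)$ and let $\langle\,\cdot\,\rangle$ be the mean over $(x,y)\in[-\pi,\pi]^2$. Put
\begin{align*}
2R_k&=\Big\langle\frac{\cos y\,\cos(kx+y)}{\Delta}\Big\rangle,& 2Q_k&=0&&(k\text{ even}),\\
2R_k&=t\Big\langle\frac{\cos(x+y)\cos(kx+y)}{\Delta}\Big\rangle,& 2Q_k&=\Big\langle\frac{\cos x\,\cos kx}{\Delta}\Big\rangle&&(k\text{ odd}).
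\end{align*}
Then, for $1\le j,k\le n$,
\[
\cR_{jk}=2(-1)^{\lfloor (k-j)/2\rfloor}R_{k-j+1}+K_{jk},\qquad
\cQ_{jk}=2i(-1)^{\lfloor (j+k)/2\rfloor}Q_{n+1-j-k},
\]
where $K_{jk}=t^{j-k-1}$ if $j>k$ and $K_{jk}=0$ otherwise. For $t$ in the half-plane $\Omega=\{t:\Re t>0\}$ the function $\Delta$ has no zeros, so $M_n$ is analytic there. All square roots below are principal.

Basor and Ehrhardt \cite{BE} proved that, locally uniformly on $\Omega$,
\begin{equation}\label{main}
\lim_{n\to\infty}\det M_n=E(t):=\frac{t}{2t(2+t^2)+(1+2t^2)\sqrt{2+t^2}}.
\end{equation}
They apply Widom's limit theorem for block Toeplitz matrices \cite{W2} and remove a scalar factor from the symbol by an identity for operator determinants, which requires a matrix logarithm. A formula from \cite{W1} then leaves a $6\times6$ determinant, which takes a long calculation. For $t\notin(0,1)$ they prove an extension of the limit theorem. Later Basor and Bleher \cite{BB} factorized the matrix symbol and found the correction terms, taking the value of the constant from \cite{BE}.

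Our purpose is to prove (\ref{main}) more simply. The symbol is a diagonal matrix times a Laurent polynomial $\psi$. The image of multiplication by $\psi$ is cut out by eight linear conditions, one at each zero of $\det\psi$. This expresses $\det M_n$ through a scalar Toeplitz determinant and two $8\times8$ determinants, both of which come out as products. We do this only for $0<t<1/3$. The other values of $t$ follow from Vitali's theorem, because after a row operation the matrix is complex orthogonal up to an error of bounded trace norm.

Several ingredients have earlier sources. The Toeplitz form of $M_n$, the factorization (\ref{fact}), the row operation and the appeal to Vitali's theorem appear in \cite{BE}. We prove everything that we use from there. Removing a polynomial factor from a weight by evaluating at its zeros goes back to Christoffel. See \cite{AAGMM} for matrix weights, and \cite{W1,Day} for related formulas for Toeplitz determinants. Lemma \ref{minors} is a form of Jacobi's theorem on complementary minors, whose use for Toeplitz determinants is the theme of \cite{BW}.

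Section \ref{s.facts} collects the general facts. Sections \ref{s.red} and \ref{s.comp} treat $0<t<1/3$, and Section \ref{s.all} treats the half-plane. The symbol is derived from the integrals in the Appendix.

\section{Facts about determinants}\label{s.facts}

For a function $a=\sum a_kz^k$ on the unit circle $\T$ we write $\tilde a(z)=a(1/z)$ and $T_n(a)=(a_{j-k})_{j,k=0}^{n-1}$. If $a$ is a $2\times2$ matrix function, $T_n(a)$ is the $2\times 2$ array of the Toeplitz matrices of its entries. Let $\cP[l,m]$ be the span of $z^l,\dots,z^m$, always with this basis. Then $T_n(a)$ is the compression of multiplication by $a$ to $\cP[l,l+n-1]$, for any $l$.

We need the strong Szeg\H{o} theorem only in the following classical case (see \cite[Chap.~10]{BS}).

\begin{theorem}\label{szego}
Let $g$ and $h$ be analytic and nonzero on a neighborhood of the closed unit disk, with $g(0)=h(0)=1$, and let $a=1/(g\tilde h)$. Then
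\[
\lim_{n\to\infty}\det T_n(a)=\exp\sum_{k\ge1}k\,(\log g)_k(\log h)_k .
\]
\end{theorem}

The next lemma is also standard. We identify $\ell^2$ with the Hardy space $H^2$.

\begin{lemma}\label{sections}
Suppose in addition that $\Re a>0$ on $\T$. Then $T_n(a)$ is invertible, and for each $k\ge0$ there is a monic polynomial $m_k$ of degree $k$ such that $T_n(a)^{-1}z^k\to g\,m_k$ in $H^2$.
\end{lemma}

\begin{proof}
If $\Re a\ge c>0$, then $\Re(T_n(a)u,u)\ge c\|u\|^2$, so $\|T_n(a)^{-1}\|\le1/c$. Let $m_k$ be the polynomial part of $z^k\tilde h$ and put $u=gm_k$. Then $au-z^k$ contains only negative powers of $z$. If $P_n$ is the projection onto $\cP[0,n-1]$ and $n>k$, it follows that
\[
T_n(a)^{-1}z^k-P_nu=T_n(a)^{-1}P_n\big(a(u-P_nu)\big)\to0.\qedhere
\]
\end{proof}

For a matrix $A$ and a set of indices $J$, let $A^J$ be $A$ with the rows in $J$ deleted, and let $A_J$ consist of the columns in $J$.

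\begin{lemma}\label{minors}
Let $\Psi$ be $(m+r)\times m$ and $\Lambda$ be $r\times(m+r)$, with $\Lambda\Psi=0$. Let $G$ be invertible of order $m+r$, and let $J_0$ and $J$ be sets of $r$ indices. If $|\det\Psi^{J_0}|=1$, then
\[
|\det(G\Psi)^J|\cdot|\det\Lambda_{J_0}|=|\det G|\cdot|\det(\Lambda G^{-1})_J| .
\]
\end{lemma}

\begin{proof}
Let $I$ be the identity matrix. The square matrix $(\Psi,I_{J_0})$ has determinant of modulus one, so we can write $G^{-1}I_J=\Psi Y+I_{J_0}Z$. Applying $\Lambda$ gives $(\Lambda G^{-1})_J=\Lambda_{J_0}Z$. On the other hand,
\[
|\det(G\Psi)^J|=|\det(G\Psi,I_J)|=|\det G|\,|\det(\Psi,G^{-1}I_J)|=|\det G|\,|\det Z|.\qedhere
\]
\end{proof}

\section{The basic reduction for $0<t<1/3$}\label{s.red}

Introduce the Laurent polynomials
\[
s=z-z^{-1},\qquad p=2t(z+z^{-1})-s^2,\qquad q=2(1-tz)s,\qquad
\psi=\begin{pmatrix}zp&q\\-\tilde q&z^{-1}p\end{pmatrix}.
\]
Then $\tilde p=p$ and
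\[
\delta:=\det\psi=p^2+q\tilde q=16t^2-4s^2+s^4 .
\]
At $z=e^{ix}$ we have $\delta=16(t^2+\sin^2x+\sin^4x)$, which avoids $(-\infty,0]$ for $t\in\Omega$. The following is proved in the Appendix.

\begin{proposition}\label{form}
For $t\in\Omega$ the matrix $M_n$ is similar to
\[
A_n=\begin{pmatrix}\cR&T_n(d)\\T_n(d)&\cR^\top\end{pmatrix},\qquad d=\frac{2s}{\sqrt\delta}.
\]
Moreover, $\cR=T_n(b)+K$, where $b$ is continuous in $(t,z)\in\Omega\times\T$ and
\begin{equation}\label{b}
(1-tz)\,b+z=\frac{zp}{\sqrt\delta}.
\end{equation}
\end{proposition}

For real $t$, the matrix $A_n\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ is real and skew-symmetric. Hence $\det M_n\ge0$, and we may disregard the signs of all determinants.

From here to the end of Section \ref{s.comp}, let $0<t<1/3$. As a quadratic in $s^2$, $\delta$ has two distinct positive roots. Therefore its eight zeros are $z_j$ and $1/z_j$, where
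\[
(z_1,z_2,z_3,z_4)=(\eta_1,-\eta_1,\eta_2,-\eta_2),\qquad 0<\eta_1<\eta_2<1 .
\]
With $\eta=\eta_1\eta_2$ we have $\prod z_j=\eta^2$ and
\begin{equation}\label{fact}
\delta=\eta^{-2}F\tilde F,\qquad F(z)=\prod_j(1-z_jz)=(1-\eta_1^2z^2)(1-\eta_2^2z^2).
\end{equation}
We never need formulas for the zeros. It is enough to put $z=1$ and $z=i$ in (\ref{fact}), which gives
\begin{equation}\label{values}
F(1)=4t\eta,\qquad F(i)=4\eta\sqrt{2+t^2},\qquad s(\eta_1)s(\eta_2)=F(1)/\eta=4t .
\end{equation}
We abbreviate
\[
V=\prod_{j<k}|z_j-z_k|,\qquad \Pi=\prod_{j,k}(1-z_jz_k)=\prod_jF(z_j),\qquad \kappa=\prod_j|p(z_j)| .
\]

Since $K=T_n(z/(1-tz))$, Proposition \ref{form} says that
\[
A_n=\eta\,T_n\big(\diag(w,\tilde w)\,\psi\big),\qquad w=\frac1{(1-tz)f\tilde f},\qquad f=\sqrt F .
\]
Note that $\Re w>0$ on $\T$. We now choose the data for Lemma \ref{minors}.

\begin{itemize}
\item Multiplication by $\psi$ maps $\cP[0,n-1]^2$ into the $(2n+8)$-dimensional space
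\[
X=\cP[-1,n+2]\oplus\cP[-3,n].
\]
Let $\Psi$ be the matrix of this map.
\item For $u=(u_1,u_2)\in X$ put $\lambda u=z^{-1}p\,u_1-q\,u_2$, and let $\Lambda u$ be the list of the values of $\lambda u$ at the eight zeros of $\delta$. Since $\lambda(\psi u)=\delta u_1$ for $u\in\cP[0,n-1]^2$, we have $\Lambda\Psi=0$.
\item Let $G=T_{n+4}(w)\oplus T_{n+4}(\tilde w)$ be the compression of $\diag(w,\tilde w)$ to $X$.
\item Let $J$ index the eight basis vectors of $X$ outside $\cP[0,n-1]^2$. Let $J_0$ index the four highest monomials in each of the two components.
\end{itemize}

\begin{proposition}\label{reduction}
We have
\begin{align}
\det M_n\cdot|\det\Lambda_{J_0}|&=\eta^{2n}\,|\det G|\cdot|\det(\Lambda G^{-1})_J|,\label{exact}\\
\lim_{n\to\infty}\det G&=F(t)^{-1}\,\Pi^{-1/2}.\label{detG}
\end{align}
\end{proposition}

\begin{proof}
By construction, $A_n=\eta\,(G\Psi)^J$ and $\Psi^{J_0}=T_n(\diag(z,z^3)\psi)$. The latter symbol is a polynomial in $z$ with constant term $\left(\begin{smallmatrix}-1&-2\\0&-1\end{smallmatrix}\right)$, so $\det\Psi^{J_0}=1$. Lemma \ref{minors} gives (\ref{exact}).

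Next, $\det G=(\det T_{n+4}(w))^2$. Apply Theorem \ref{szego} with $g=(1-tz)f$ and $h=f$. If $\sigma_k=\sum_jz_j^k$, the exponent there is
\[
\sum_{k\ge1}\frac1k\Big(t^k+\frac{\sigma_k}2\Big)\frac{\sigma_k}2=-\frac12\log F(t)-\frac14\log\Pi.\qedhere
\]
\end{proof}

\section{The computation of the two $8\times8$ determinants}\label{s.comp}

\begin{lemma}\label{first}
We have $|\det\Lambda_{J_0}|=\eta^{-14}\,V^2\,\Pi\,\kappa\ne0$.
\end{lemma}

\begin{proof}
The columns are the values of $z^{n-4}$ times the polynomials
\[
z^k\cdot z^2p,\qquad -z^k\cdot zq\qquad(0\le k\le3).
\]
The eight zeros $\zeta$ of $\delta$ have product one, so the factor $z^{n-4}$ can be dropped. The polynomials have degree at most $7$. Hence the determinant is the Vandermonde determinant of the $\zeta$, of modulus $V\cdot\eta^{-6}V\cdot\eta^{-8}\Pi$, times the Sylvester determinant formed by their coefficients.

The quartic $z^2p$ has leading coefficient $-1$. Its zeros $\nu$ have product one and are permuted by $\nu\mapsto1/\nu$. So the Sylvester determinant is $\pm\prod_\nu q(\nu)$, and
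\[
\prod_\nu q(\nu)^2=\prod_\nu q(\nu)\tilde q(\nu)=\prod_\nu\delta(\nu)=\prod_{\nu,\zeta}(\nu-\zeta)=\prod_\zeta p(\zeta)=\kappa^2 .
\]
This is nonzero because $p$ and $q$ have no common zero: $p(\pm1)=\pm4t$, and $p(1/t)=t^2+4-t^{-2}<0$.
\end{proof}

\begin{lemma}\label{second}
We have
\[
\lim_{n\to\infty}\eta^{2n}\,|\det(\Lambda G^{-1})_J|=64\,t^2\,\eta^{-10}\,V^2\,\Pi\,\kappa\,F(t).
\]
\end{lemma}

\begin{proof}
We first split the matrix into $4\times4$ blocks. The reflection
\[
\cS(u_1,u_2)=z^{n-1}(\tilde u_2,-\tilde u_1)
\]
preserves $X$, commutes with $G$ and satisfies $\cS^2=-I$. Since $\tilde q=-p^2/q$ at $z_j$,
\begin{equation}\label{reflect}
(\lambda\cS u)(1/z_j)=\gamma_j\,(\lambda u)(z_j),\qquad \gamma_j=-z_j^{2-n}\,\frac{p(z_j)}{q(z_j)} .
\end{equation}
Up to sign, the basis vectors indexed by $J$ are
\[
(z^{-1},0),\quad(0,z^{-3}),\quad(0,z^{-2}),\quad(0,z^{-1})
\]
and their images under $\cS$. Let $u^1,\dots,u^4$ be the images of the four displayed vectors under $G^{-1}$, and put
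\[
B_{jk}=(\lambda u^k)(z_j),\qquad C_{jk}=(\lambda\cS u^k)(z_j).
\]
Applying (\ref{reflect}) to $u^k$ and to $\cS u^k$, we obtain
\begin{equation}\label{split}
|\det(\Lambda G^{-1})_J|=\prod_j|\gamma_j|\cdot\left|\det\begin{pmatrix}B&C\\-C&B\end{pmatrix}\right|,
\qquad \prod_j|\gamma_j|=\frac{\eta^{4-2n}\kappa}{256\,t^2F(t)} .
\end{equation}
Here we used $\prod|q(z_j)|=2^4F(t)(4t)^2$, which follows from (\ref{values}).

Lemma \ref{sections}, applied to $w$ and to $\tilde w$, shows that in $z^{-1}H^2\oplus z^{-3}H^2$
\[
u^1\to\big(z^{-1}(1-tz)f,\;0\big),\qquad u^{k+2}\to\big(0,\;z^{-3}f\,m_k\big)\quad(k=0,1,2).
\]
Reversing the coefficients of a norm convergent sequence of polynomials, of growing formal degree, gives a sequence tending weakly to zero. Thus $\cS u^k\to0$ weakly. Evaluation at $z_j$ is a bounded functional, so $C\to0$, and the columns of $B$ tend to the values of
\[
z^{-3}(1-tz)f\cdot zp,\qquad -2z^{-3}(1-tz)f\cdot s\,m_k\quad(k=0,1,2).
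\]
Write $[a_1,a_2,a_3,a_4]=|\det(a_k(z_j))|$. Taking the common factor out of each row gives
\[
|\det B|\to8\,\eta^{-6}F(t)\,\Pi^{1/2}\,[zp,\,s,\,zs,\,z^2s].
\]
The identities
\[
zp=4t+(1+2tz-z^2)s,\qquad zs=z^2-1
\]
turn the bracket into $4t\,[1,z^2,s,z^2s]$. Now the first two functions are even and the last two are odd. Adding and subtracting the rows of $\pm\eta_1$, and those of $\pm\eta_2$, yields
\[
[1,z^2,s,z^2s]=4(\eta_1^2-\eta_2^2)^2\,s(\eta_1)s(\eta_2)=4t\,V/\eta .
\]
So $|\det B|\to128\,t^2\eta^{-7}F(t)\,\Pi^{1/2}\,V$. Insert the square of this in (\ref{split}).
\end{proof}

\begin{theorem}\label{small}
For $0<t<1/3$ we have $\det M_n\to E(t)$.
\end{theorem}

\begin{proof}
When (\ref{detG}) and the two lemmas are substituted in (\ref{exact}), the factors $V$, $\kappa$ and $F(t)$ cancel, and
\[
\lim_{n\to\infty}\det M_n=64\,t^2\eta^4\,\Pi^{-1/2}.
\]
Let $r=\sqrt{2+t^2}$. By (\ref{values}), $2(1+\eta^2)=F(1)+F(i)=4\eta(t+r)$, whence
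\[
(1-\eta^2)^2=4\eta^2\big((t+r)^2-1\big)=4\eta^2(1+2t^2+2tr).
\]
Therefore
\[
\Pi^{1/2}=F(\eta_1)F(\eta_2)=F(1)F(i)(1-\eta^2)^2=64\,\eta^4\,t\,r\,(1+2t^2+2tr),
\]
and the limit is $t/\big(r(1+2t^2+2tr)\big)=E(t)$.
\end{proof}

\section{The asymptotics for the remaining parameters}\label{s.all}

\begin{proposition}\label{bounded}
The functions $\det M_n$ are uniformly bounded on compact subsets of $\Omega$.
\end{proposition}

\begin{proof}
Let $t$ range over a compact subset of $\Omega$. All bounds below are uniform in $t$ and $n$.

The matrix $L=T_n(1-tz)$ has determinant one, and $LK=KL=T_n(z)$. For a bounded function $a$, the matrices $LT_n(a)$ and $T_n((1-tz)a)$ differ only in the first row, by a vector of norm at most $|t|\,\|a\|_\infty$. The same holds for $L^\top$, $1-t/z$ and the last row. By Proposition \ref{form},
\[
Y_n:=\diag(L,L^\top)A_n=T_n(\chi)+N_n,\qquad \chi=\psi/\sqrt\delta,
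\]
where $N_n$ has rank at most two and bounded norm.

The symbol $\chi$ is smooth on $\Omega\times\T$, and $\chi\tilde\chi^\top=I$. Thus the doubly infinite matrix $(\chi_{j-k})_{j,k\in\mathbb Z}$ times its transpose is the identity. Let $H_n$ be its part with $0\le j<n$ and $k\notin[0,n-1]$. Then
\[
I-T_n(\chi)T_n(\chi)^\top=H_nH_n^\top,\qquad \|H_n\|_2^2\le\sum_k|k|\,\|\chi_k\|_2^2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. It follows that the trace norm $\|Y_nY_n^\top-I\|_1$ is bounded. Finally,
\[
|\det M_n|^2=|\det Y_nY_n^\top|\le\exp\|Y_nY_n^\top-I\|_1.\qedhere
\]
\end{proof}

\begin{theorem}
For every $t$ with $\Re t>0$,
\[
\lim_{n\to\infty}\det M_n=\frac{t}{2t(2+t^2)+(1+2t^2)\sqrt{2+t^2}},
\]
and the convergence is locally uniform. In particular, $P^{(mm)}(n)\to\frac12\sqrt{E(t)}$ for all $t>0$.
\end{theorem}

\begin{proof}
The analytic functions $\det M_n$ are locally uniformly bounded by Proposition \ref{bounded}, and they converge on $(0,1/3)$ by Theorem \ref{small}. By Vitali's theorem they converge locally uniformly on $\Omega$ to an analytic function. Its product with the denominator of $E(t)$ equals $t$ on $(0,1/3)$, and hence on $\Omega$.
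\end{proof}

At $t=1$ the limit of the correlation is $\frac12(6+3\sqrt3)^{-1/2}=0.1494\dots$.

\section*{Appendix A: The Toeplitz form of $M_n$}

Here we prove Proposition \ref{form}. Let $W$ be the $n\times n$ matrix which reverses the order of the coordinates, and put $m=j-k$ and $\epsilon=(-1)^{\lfloor n/2\rfloor}$.

The function $\Delta$ is unchanged by $(x,y)\mapsto(-x,-y)$ and by $x\mapsto x+\pi$. The first symmetry lets us replace $\cos(kx+y)$ and $\cos kx$ by exponentials in the definitions of $R_k$ and $Q_k$. The second shows that each of the three integrals vanishes for $k$ of the other parity. So, for all $m$,
\begin{align*}
(\cR-K)_{jk}&=i^{-m}\Big\langle\frac{(t\cos(x+y)-i\cos y)\,e^{i(x+y)}}{\Delta}\,e^{-imx}\Big\rangle,\\
(\cQ W)_{jk}&=\epsilon\,i^{-m}\Big\langle\frac{\cos x}{\Delta}\,e^{-imx}\Big\rangle .
\end{align*}
Replace $x$ by $x-\pi/2$, and then put $z=e^{ix}$ and $v=e^{2iy}$. The factor $i^{-m}$ disappears, and $\Delta$ becomes
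\[
D=\alpha+\beta v+\tilde\beta v^{-1},\qquad \alpha=\sin^2x+\frac{1+t^2}2,\qquad \beta=\frac{1-t^2z^2}4 .
\]
With $\langle\,\cdot\,\rangle_y$ denoting the mean over $y$, we get $\cR=T_n(b)+K$ and $\cQ W=\epsilon\,T_n(\sin x\,\langle 1/D\rangle_y)$, where
\[
b=-\frac z2\Big\langle\frac{(1+tz)v+1-t/z}{D}\Big\rangle_y .
\]
This function is continuous on $\Omega\times\T$ and analytic in $t$.

For $t>0$ we have $D=\alpha+2|\beta|\cos(2y+\arg\beta)>0$ and $\alpha^2-4|\beta|^2=\delta/16$. Hence
\[
\Big\langle\frac1D\Big\rangle_y=\frac4{\sqrt\delta},\qquad
\Big\langle\frac{2\beta v}D\Big\rangle_y=\Big\langle\frac{D-\alpha}D\Big\rangle_y=1-\frac{4\alpha}{\sqrt\delta},
\]
and these formulas extend to $\Omega$ by analyticity. They give
\[
(1-tz)\,b=-z\Big(1-\frac{4\alpha-2(1-tz)(1-t/z)}{\sqrt\delta}\Big)=-z+\frac{zp}{\sqrt\delta},
\]
which is (\ref{b}). They also give $\cQ W=-i\epsilon\,T_n(d)$.

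Since $\cQ$ is symmetric and $\tilde d=-d$, transposing shows that $W\cQ=i\epsilon\,T_n(d)$. Since $\cR$ is Toeplitz, $W\cR W=\cR^\top$. Thus $U^{-1}M_nU=A_n$ with $U=\diag(I,i\epsilon W)$.\qed

\begin{thebibliography}{99}

\bibitem{AAGMM} C. \'Alvarez-Fern\'andez, G. Ariznabarreta, J. C. Garc\'{\i}a-Ardila, M. Ma\~nas and F. Marcell\'an, Christoffel transformations for matrix orthogonal polynomials in the real line and the non-Abelian 2D Toda lattice hierarchy, arXiv:1511.04771.

\bibitem{BB} E. Basor and P. Bleher, Exact solution of the classical dimer model on a triangular lattice: Monomer-monomer correlations, arXiv:1610.08021.

\bibitem{BE} E. L. Basor and T. Ehrhardt, Asymptotics of block Toeplitz determinants and the classical dimer model, Comm. Math. Phys. 274 (2007), 427--455; arXiv:math-ph/0607065.

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

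\bibitem{BW} A. B\"ottcher and H. Widom, Szeg\"o via Jacobi, arXiv:math/0604009.

\bibitem{Day} K. M. Day, Toeplitz matrices generated by the Laurent series expansion of an arbitrary rational function, Trans. Amer. Math. Soc. 206 (1975), 224--245.

\bibitem{FMS} P. Fendley, R. Moessner and S. L. Sondhi, Classical dimers on the triangular lattice, Phys. Rev. B 66 (2002), 214513.

\bibitem{W1} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants, Adv. Math. 13 (1974), 284--322.

\bibitem{W2} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants. II, Adv. Math. 21 (1976), 1--29.

\end{thebibliography}

\end{document}
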